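# Counting sink-free orientations with one recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Freifeld, Guo, Wang and Wang proved that the sink-free orientations of a graph of minimum degree at least 3 can be counted approximately in deterministic polynomial time. We give a self-contained proof of about one page, using one identity and one induction. It lowers the running time from $O(n^{33}\varepsilon^{-32}\log(n/\varepsilon))$ to $O(n^{5/2}\varepsilon^{-3/2})$. Their randomised counting and sampling theorems follow by short arguments, also with better bounds. An appendix uses the same identity to remove the degree assumption from deterministic counting.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. Loops and parallel edges are allowed. An orientation is *sink-free* if every vertex has an outgoing edge. Let $Z$ be the number of sink-free orientations. For $0<\varepsilon<1$, an *$\varepsilon$-approximation* is a number between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$.

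### Previous results

Bubley and Dyer [3] showed that computing $Z$ is #P-complete and gave a randomised approximation scheme. The sink-popping algorithm of Cohn, Pemantle and Propp [5] samples a uniform sink-free orientation in expected time $O(nm)$. Guo and He [7] improved this bound to $O(n^2)$.

For minimum degree at least 3, Anand, Freifeld, Guo, Wang and Wang [1] proved the three bounds in the middle column below. They are the best previous bounds that I know of.

| Task | Time in [1] | Time here |
|---|---|---|
| Deterministic counting | $O(n^{73}\varepsilon^{-72}\log(n/\varepsilon))$ in the preprint; $O(n^{33}\varepsilon^{-32}\log(n/\varepsilon))$ as published | $O(n^{5/2}\varepsilon^{-3/2})$ |
| Randomised counting | $O(n^2\varepsilon^{-2}\log(n/\varepsilon))$ | $O(n^{7/4}\varepsilon^{-3/2})$ |
| Approximate sampling | $O(m\log(m/\varepsilon))$ | $O(m\log(2/\varepsilon))$ |

As explained in [1], the general algorithms for the independence polynomial [9, 13] give only time $(n/\varepsilon)^{O(\log\Delta)}$, where $\Delta$ is the maximum degree. The hypothesis of the recent counting local lemma [12] fails already for cubic graphs. The recent unbounded-degree algorithms of [17] concern other models. Deterministic counting in arbitrary graphs is left open in [1].

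### What is new

**Theorem 1.** *For graphs of minimum degree at least 3:*

1. *A deterministic algorithm computes an $\varepsilon$-approximation to $Z$ in time $O(n^{5/2}\varepsilon^{-3/2})$.*
2. *A randomised algorithm computes an $\varepsilon$-approximation with probability at least $3/4$, in worst-case time $O(n^{7/4}\varepsilon^{-3/2})$.*
3. *A uniform sink-free orientation can be sampled exactly in expected time $O(m)$, and within total variation distance $\varepsilon$ in worst-case time $O(m\log(2/\varepsilon))$.*

This contains Theorems 1.1–1.3 of the preprint [1]. The main contribution is the short proof of part 1, given in Sections 2 and 3.

The proof in [1] starts from the correctness of partial rejection sampling [8] and the fact that its output does not depend on the resampling order. It builds a local sampler with early stopping rules and couples it to the global sampler through a resampling table. It truncates the sampler using a martingale and Azuma's inequality, and then enumerates the random bits. A separate Shearer-type induction turns additive error into relative error.

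Here only the last ingredient remains: a suitable form of Shearer's recursion is itself the algorithm. The obstacle to correlation decay noted in [1] is that conditioning on edges destroys the minimum degree. Our recursion only drops constraints, so every vertex that is still constrained keeps all its edges. The proof of Theorem 1 uses nothing beyond the mean value theorem and elementary probability.

The appendix, which is not needed for Theorem 1, answers the open question.

**Theorem 2.** *For arbitrary graphs, a deterministic algorithm computes an $\varepsilon$-approximation to $Z$ in time polynomial in $n$, $m$ and $1/\varepsilon$.*

### Credit for ideas

The recursion is a reparametrisation of Shearer's [15], which [1] uses to bound marginal probabilities. Counting by truncating such recursions goes back to Weitz [16] and, for negative weights, to Harvey, Srivastava and Vondrák [9]. Charging more for vertices of high degree is an idea of Li, Lu and Yin [10], also used for edge covers in [11].

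Section 4 uses the debiasing trick of Rhee and Glynn [14]. Subquadratic counting from unbiased estimators of low variance appears in [2, 4]. The algorithm in Section 5 is sink popping [5], analysed in the style of Fill and Huber's randomness recycler [6].

### Conventions

The graph is given by adjacency arrays with their lengths. As in [1], the counting bounds of Theorem 1 do not include reading the whole input. Arithmetic operations have unit cost; precision is discussed at the end of Section 3. A loop has two orientations. The other convention changes $Z$ by a known power of 2.

## 2. The recursion

A vertex with a loop is never a sink, so let $U$ be the set of vertices without loops. Write $E(v)$ for the set of edges at $v$.

Orient the edges by independent fair coins. For $S\subseteq U$, let $A_S$ be the event that no vertex of $S$ is a sink, and let $P(S)=\Pr(A_S)$. Thus $Z=2^mP(U)$.

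In this section we assume only that $Z>0$, so that every $P(S)$ is positive. This holds when the minimum degree is at least 3. Indeed, each component then contains a cycle. Orient it cyclically, and give every other vertex an outgoing edge along a shortest path to it.

A *query* is a triple $Q=(S,v,F)$ with $S\subseteq U$, $v\in U\setminus S$ and $F\subseteq E(v)$. Its value is
$$p(Q)=\Pr(\text{every edge of }F\text{ points to }v\mid A_S).$$
List $U$ as $v_1,\dots,v_r$, and put $x_j=p(\{v_1,\dots,v_{j-1}\},v_j,E(v_j))$. The chain rule gives
$$Z=2^m\prod_{j=1}^r(1-x_j).\tag{1}$$

Given a query $Q$, write $F=\{e_1,\dots,e_k\}$ and let $w_i$ be the other end of $e_i$. The $w_i$ need not be distinct. Put $S_i=S\setminus\{w_1,\dots,w_i\}$, so $S_0=S$. The *children* of $Q$ are
$$Q_i=\begin{cases}(S_i,\ w_i,\ E(w_i)\setminus\{e_i\})&\text{if }w_i\in S_{i-1},\\ \bot&\text{otherwise,}\end{cases}\qquad i=1,\dots,k,$$
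where $\bot$ is a dummy with $p(\bot)=0$.

**Lemma 3.** *For every query $Q$,*
$$p(Q)=\prod_{i=1}^k\frac1{2-p(Q_i)}.\tag{2}$$

*Proof.* If every edge of $F$ points to $v$, then no $w_i$ is a sink, so $A_S$ is equivalent to $A_{S_k}$. The event $A_{S_k}$ does not involve the edges of $F$. Hence
$$p(Q)=\frac{2^{-k}P(S_k)}{P(S_0)}=\prod_{i=1}^k\frac{P(S_i)}{2P(S_{i-1})}.$$

If $Q_i=\bot$, then $S_i=S_{i-1}$ and the $i$th factor is $1/2$, as claimed. Otherwise $S_{i-1}=S_i\cup\{w_i\}$. Neither end of $e_i$ lies in $S_i$. So, given $A_{S_i}$, the direction of $e_i$ is still a fair coin independent of the other edges. Therefore
$$\frac{P(S_{i-1})}{P(S_i)}=1-\Pr(w_i\text{ is a sink}\mid A_{S_i})=1-\frac{p(Q_i)}2.\qquad\square$$

## 3. Deterministic counting

In Sections 3–5 the minimum degree is at least 3. Every child other than $\bot$ then has $|F|\ge2$.

We run (2) with an integer budget $t\ge0$, charging $k+1$ for a query with $k$ edges. Define $p_t(\bot)=0$ and
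$$p_t(Q)=\begin{cases}0&\text{if }k\ge t,\\[2pt] \displaystyle\prod_{i=1}^k\frac1{2-p_{t-k-1}(Q_i)}&\text{if }k<t.\end{cases}$$

Put $\alpha=5/8$ and $\beta=4^{1/5}$. We need three numerical facts:
$$\frac1{2-\alpha^2}=\frac{64}{103}<\alpha,\qquad 4\alpha^3=\frac{125}{128}<1,\qquad k\le\beta^{k+1}\quad(k=2,3,\dots).$$
The last says that $k^5\le4^{k+1}$. It holds for $k=2,3,4$, and then for larger $k$ because $(5/4)^5<4$.

**Lemma 4.** *Let $Q=(S,v,F)$ have $k=|F|\ge2$, and let $t\ge0$. Then:*

- *(a) $p(Q)$ and $p_t(Q)$ lie in $[0,\alpha^k]$;*
- *(b) $|p(Q)-p_t(Q)|\le(\alpha\beta)^t$;*
- *(c) the recursion tree of $p_t(Q)$ has at most $\beta^t$ leaves.*

*Proof.* Induct on $|S|$. Each child is $\bot$ or has a smaller set, so the exact and truncated values of all children lie in $[0,\alpha^2]$. On this interval $1/(2-z)\le\alpha$, which gives (a).

If $k\ge t$, the error is at most $\alpha^k\le\alpha^t$ and there is one leaf, so (b) and (c) hold.

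Suppose $k<t$. On $[0,\alpha^2]^k$, each partial derivative of $\prod_i(2-z_i)^{-1}$ is a product of $k+1$ positive factors, each at most $\alpha$. By the mean value theorem and induction,
$$|p(Q)-p_t(Q)|\le k\,\alpha^{k+1}(\alpha\beta)^{t-k-1}\le(\alpha\beta)^t.$$
Likewise, the number of leaves is at most $k\beta^{t-k-1}\le\beta^t$. $\square$

**Corollary 5.** *For $0<\delta<1$, each $x_j$ can be approximated within $\delta$ in time $O(\delta^{-3/2})$. Both $x_j$ and its approximation lie in $[0,1/4]$.*

*Proof.* Take the least $t$ with $\beta^t\ge\delta^{-3/2}$. Since $(\alpha\beta)^3\beta^2=4\alpha^3<1$, the error is at most $(\alpha\beta)^t\le\beta^{-2t/3}\le\delta$. Both values are at most $\alpha^3<1/4$.

Internal nodes of the recursion tree have at least two children, so there are fewer than $2\beta^t$ nodes. Keep $S$ in one global bit array, undoing changes on return, and specify a child's edge set by the omitted edge. The work is then constant per node. $\square$

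**Proof of Theorem 1, part 1.** Approximate $x_1,\dots,x_r$ in turn within $\delta=\varepsilon/(2n)$, and substitute the results in (1). The function $\ln(1-x)$ is $\frac43$-Lipschitz on $[0,1/4]$. So the ratio of the output to $Z$ lies in
$$[e^{-2\varepsilon/3},e^{2\varepsilon/3}]\subseteq[1-\varepsilon,1+\varepsilon].$$
The time is $O(n(n/\varepsilon)^{3/2})$. $\square$

*Precision.* Numbers of $O(\log(n/\varepsilon))$ bits suffice. Round every intermediate value of the recursion down to $\ell$ binary places. This preserves (a). Each operation is 1-Lipschitz in each argument, so the extra error is $O(\beta^t2^{-\ell})$. Keep the product (1) in floating point.

## 4. Randomised counting

**Proof of Theorem 1, part 2.** Put $\delta=\varepsilon/(20\sqrt n)$ and fix $j$. For $h\ge0$, let $a_h$ be the approximation to $x_j$ within $\delta2^{-h}$ given by Corollary 5. Draw an integer $H\ge1$ with $\Pr(H=h)=2\cdot3^{-h}$, and compute
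$$X_j=a_0+\frac{3^H}{2}(a_H-a_{H-1}).$$
The expectation telescopes to $\mathbb EX_j=x_j$. Since $|a_h-a_{h-1}|\le3\delta2^{-h}$ and $x_j\le1/4$,
$$\operatorname{Var}X_j\le\mathbb E(X_j-a_0)^2\le\sum_{h\ge1}\frac{3^h}{2}\cdot\frac{9\delta^2}{4^h}=\frac{27}{2}\delta^2\le24\delta^2(1-x_j)^2.$$
The expected time to compute $X_j$ is $O\big(\delta^{-3/2}\sum_h3^{-h}2^{3h/2}\big)=O(\delta^{-3/2})$, because $2^{3/2}<3$.

Draw the $X_j$ independently and output $\widehat Z=2^m\prod_j(1-X_j)$. By (1), $\mathbb E\widehat Z=Z$, and
$$\frac{\operatorname{Var}\widehat Z}{Z^2}\le(1+24\delta^2)^n-1\le e^{0.06\varepsilon^2}-1\le\frac{\varepsilon^2}{8}.$$
By Chebyshev's inequality, $\widehat Z$ fails to be an $\varepsilon$-approximation with probability at most $1/8$.

The expected total time is $O(n\delta^{-3/2})=O(n^{7/4}\varepsilon^{-3/2})$. Stop the algorithm at eight times this bound. By Markov's inequality, this adds at most $1/8$ to the failure probability. $\square$

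## 5. Sampling

**Proof of Theorem 1, part 3.** Start with $S=\emptyset$ and a uniformly random orientation $\sigma$. Keep $U\setminus S$ on a stack. While the stack is nonempty, perform the following round on its top vertex $v$.

- If $v$ is not a sink, move it to $S$.
- If $v$ is a sink, reorient $E(v)$ by fresh coins, and move the neighbours of $v$ that are in $S$ back to the stack.

When $S=U$, output $\sigma$.

*Correctness.* The *record* is the sequence of answers to the sink tests so far. It determines $S$ and the stack. We claim that, given the record, $\sigma$ is uniform on $A_S$. This holds at the start.

If $v$ is not a sink, conditioning on that answer makes $\sigma$ uniform on $A_{S\cup\{v\}}$. If $v$ is a sink, let $S'$ be $S$ without the neighbours of $v$. Then $\sigma$ is uniform on
$$\{v\text{ is a sink}\}\cap A_S=\{v\text{ is a sink}\}\cap A_{S'}.$$
The event $A_{S'}$ does not involve $E(v)$, so reorienting $E(v)$ makes $\sigma$ uniform on $A_{S'}$. This proves the claim. In particular, the output is uniform given the complete record.

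*Expected time.* Let $d\ge3$ be the degree of $v$. By the claim and Lemma 4(a), $v$ is a sink with probability at most $\alpha^d$, given the record. So the expected increase of $|S|$ in a round is at least
$$1-(d+1)\alpha^d\ge1-4\alpha^3=\frac3{128}.$$
Let $T$ be the number of rounds. Summing over the first $N$ rounds gives $\frac3{128}\mathbb E\min(T,N)\le n$ for every $N$. Hence $\mathbb ET\le43n$.

Give a round cost $1+d$ if $v$ is a sink, and cost 1 otherwise. Its conditional expected cost is at most $1+d\alpha^d<2$, so the expected total cost is at most $86n$. If we maintain all out-degrees, the running time is $O(m)$ plus a constant times the total cost. Its expectation is therefore $O(m)$.

*Worst-case time.* Abandon a run once its cost exceeds $172n$. By Markov's inequality, a run succeeds with probability at least $1/2$. Success is determined by the record, so the output of a successful run is exactly uniform.

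Make up to $\lceil\log_2(1/\varepsilon)\rceil$ independent runs and return the first successful output. All runs fail with probability at most $\varepsilon$, and in that case we return any orientation. $\square$

This completes the proof of Theorem 1.

## Appendix. Arbitrary graphs

We prove Theorem 2. Without the degree assumption, (2) need not contract at a fixed rate. Instead we expand only those queries that have a large influence on the answer.

**Upper bounds.** We have $Z>0$ if and only if the vertices of $U$ can be assigned distinct incident edges. This is a bipartite matching problem, so we may assume $Z>0$. Then Section 2 applies, with empty products equal to 1.

Call $Q$ *trivial* if $Q=\bot$ or $p(Q)=1$. This too is decidable in polynomial time: $p(S,v,F)<1$ if and only if, for some $e\in F$, the vertices of $S$ can be assigned distinct incident edges other than $e$.

For trivial $Q$, put $b(Q)=p(Q)$. For nontrivial $Q=(S,v,F)$, put
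$$b(Q)=1-\frac1{|S|+2}\in\Big[\frac12,\ 1-\frac1{n+1}\Big].$$
By (2), a nontrivial query has a child with $p(Q_i)<1$, and that child has $b(Q_i)\le1-1/(|S|+1)$. Bounding the other factors by 1 gives
$$\prod_i\frac1{2-b(Q_i)}\le b(Q).\tag{3}$$

**Partial trees.** Let $R$ be the query defining $x_j$. It is nontrivial because $Z>0$. Grow a tree from $R$ by *expanding* nontrivial leaves, that is, attaching all their children. Label each leaf $u$ by $q_u=b(u)$, and compute the labels of internal nodes by the formula in (2).

By (3) and monotonicity, an expansion never increases a label. In the fully expanded tree the labels are the true values. Hence $p(u)\le q_u\le b(u)$ at every stage.

The *influence* $I(u)$ is the product of $q_c/(2-q_{c'})$ over all parent–child pairs $(c,c')$ on the path from $R$ to $u$. It is nondecreasing in all labels, so it never increases as the tree grows. For a leaf, $I(u)=\partial q_R/\partial q_u$.

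Let $L$ be the set of nontrivial leaves. Lowering their labels to the true values, the mean value theorem gives
$$0\le q_R-x_j\le\sum_{u\in L}I(u).\tag{4}$$

**Lemma 6.** *At every stage, $\sum_{u\in L}\sqrt{I(u)}\le3n$.*

*Proof.* Let $g(z)=\sqrt z\,\ln(1/z)$, with $g(0)=0$. Then $g''(z)=(\ln z)/(4z^{3/2})$. For $0\le s<1$ we have $g''(1+s)\le s/4$ and $g''(1-s)\le-s/4$. So the even function $g(1+s)+g(1-s)$ is concave. It vanishes at $s=0$, and is therefore nonpositive. Equivalently,
$$g(z)\le\sqrt{2-z}\,\ln(2-z)\qquad(0\le z\le1).$$

If an internal node has label $q$ and its children have labels $q_i$, it follows that
$$g(q)=\sqrt q\sum_i\ln(2-q_i)\ge\sum_i\sqrt{\frac q{2-q_i}}\;g(q_i).$$
Apply this from the root downwards. Since $0\le g\le2/e$ on $[0,1]$, we get
$$\sum_{u\in L}\sqrt{I(u)}\,g(q_u)\le g(q_R)<1.$$
Finally, each $u\in L$ has $g(q_u)\ge\sqrt{q_u}\,(1-q_u)\ge\frac1{\sqrt2(n+1)}\ge\frac1{3n}$. $\square$

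**Proof of Theorem 2.** Put $\tau=\varepsilon/(12n^3)$. In each round, simultaneously expand all $u\in L$ with $I(u)>\tau^2$. Stop when there are none.

By Lemma 6, a round expands at most $3n/\tau$ leaves. A leaf that is passed over is never expanded later, since its influence cannot increase. So round $i$ expands only nodes at depth $i-1$. As $|S|$ decreases with depth, there are at most $n$ rounds.

The final tree therefore has $O(n^5/\varepsilon)$ internal nodes, each with at most $m$ children. The map $z\mapsto1/(2-z)$ at most doubles the denominator of a rational in $[0,1]$. So all labels and influences have polynomial bit length, and the running time is polynomial.

At termination, (4) and Lemma 6 give
$$0\le q_R-x_j\le\tau\sum_{u\in L}\sqrt{I(u)}\le3n\tau.$$
Both $1-q_R$ and $1-x_j$ are at least $1-b(R)\ge1/(2n)$, so their logarithms differ by at most $6n^2\tau=\varepsilon/(2n)$. Substituting these estimates for all $j$ in (1) gives $Z$ within a factor $e^{\pm\varepsilon/2}$, which is an $\varepsilon$-approximation. $\square$
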